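# Complete loss of equiprobability of photon polarization states in closed dielectric systems, and why it cannot be observed

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Savukov inferred from computer modelling that equilibrium radiation in a closed system with a dielectric mirror loses the equiprobability of its polarization states and becomes visibly polarized. We settle both claims analytically in the photon-by-photon ray model. The first holds in a much stronger form than reported. For dielectric balls in a mirror cavity of any shape, the entropy of the distribution of pure states falls without bound, linearly in the number of surface encounters. An explicit lower bound on the rate is given, and the rate is found exactly for concentric spheres. In the limit, every photon that meets the dielectric is linearly polarized. A quantitative departure from equiprobability is proved for every closed system with a Fresnel interface. The second claim is false: the mean Stokes vector of almost every ray is zero at all times.

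## РЕФЕРАТ

В лучевой модели отдельных фотонов доказано, что в зеркальной полости с диэлектрическими шарами энтропия распределения чистых поляризационных состояний неограниченно убывает линейно по числу столкновений. Для концентрических сфер скорость убывания найдена точно. Средний вектор Стокса при этом остаётся нулевым, поэтому эффект ненаблюдаем.

**Keywords:** statistical physics, equiprobability, negentropy, Brewster angle, Poincaré sphere, quantum trajectories.

## CONTENTS

- Introduction
- The photon-by-photon model and its basic properties
- System based on a flat dielectric mirror
- Closed system with dielectric mirrors of spherical shape
- Comparison with the reported experimental verification
- Regularities of phase space in an arbitrary closed system
- Conclusions
- References

## Introduction

This paper concerns the programme [1–3], which tests the postulate of equiprobable microstates on a photon gas. The main result of [1] consists of two claims:

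1. In a closed system with a suitable optical element, the distribution of the polarization states of individual photons departs from the uniform one. It reaches a stationary form that depends on the construction of the system, and its entropy may decrease.

2. An observer sees this as unequal brightness of the *S*- and *P*-components. The predicted deviation is 5.6% for germanium at the Brewster angle.

Both claims rest on Monte Carlo calculations for particular elements and on thermal images. The same is true of the extended version [2]. Those papers also note, without proof, that the polarization angle α satisfies ⟨cos²α⟩ = 1/2 in their stationary states.

Here claim 1 is proved and strengthened. Results 3 and 4 show that the departure from equiprobability can be total, and give the rate of the entropy decrease. Result 5 shows that some departure occurs in every closed system with a Fresnel interface. Claim 2 is disproved by Result 1. Result 2 identifies exactly which detector responses are blind to the departure.

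Several of the tools come from the theory of quantum trajectories:

- Purification of trajectories was proved in [4] and, for random measurements, in [6]. Its rate is studied in [7], and real matrices are considered in [8].
- I borrow the martingale argument and the use of determinants from [4, 5]. The convergence theorem of [5] assumes one fixed set of matrices and an ergodicity condition. Here the matrices depend on a continuous ray variable, and no ergodicity is assumed.
- Collapse under diagonal matrices, at a rate given by a relative entropy, is due to [9]. Entropy production in continuous measurement is studied in [10].
- The measures σ_p below are the Scrooge ensembles of [11]. They also appear as trajectory kernels in [12].

It is classical that ensembles with the same density matrix are indistinguishable [13], and that equilibrium radiation stays unpolarized (see [14]). No novelty is claimed for these two facts. To my knowledge, the entropy laws and the anisotropy results, Results 2–5, are new.

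No experiment or simulation was carried out for this paper.

## The photon-by-photon model and its basic properties

In [1–3] each photon carries a pure polarization state and is scattered at random. I formalize this with the Born rule in geometrical optics. The original program is not available to me, so all results refer to the model defined here. Scattering is elastic, so we fix one frequency. The results hold for each frequency of a Planck spectrum.

### List of elements of the model

1. **Cavity.** A bounded cavity has ideal mirror walls and contains finitely many homogeneous, isotropic, lossless dielectric bodies. All surfaces are piecewise smooth.

2. **Rays.** X is the set of rays arriving at a surface. It carries the étendue measure m, proportional to n² cos θ dA dΩ and normalized to 1. Null sets of rays are ignored throughout.

3. **Nodes.** Rays arriving at the same point with the same tangential wave vector form a node. A mirror or a total internal reflection has one incoming and one outgoing ray. A *Fresnel node* has two of each.

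4. **Matrices.** K(y,x) is the flux-normalized 2×2 Jones matrix from a ray x to its successor y. It includes the rotation to the *S*, *P* frame of the next surface.

5. **Photons.** A photon has a unit Jones vector ψ, defined up to phase. Write ψψ\* = (I + s·τ)/2, with the Pauli matrices τ ordered so that the Stokes vector s has components s₁ = |ψ_S|² − |ψ_P|² = cos 2α and s₃ = 2 Im(ψ̄_S ψ_P). In one step the photon passes from (x, ψ) to (y, Kψ/|Kψ|) with probability |Kψ|².

6. **Initial state.** Rays have the law m. The vector s is independent of the ray and has the uniform law σ on the Poincaré sphere. This is the equiprobable state, with density g(α) = sin 2α.

By Snell's law all rays of a node have the same étendue, and free flight preserves étendue. Hence, for every F ≥ 0,

$$\int\sum_y F(y,x)\,dm(x)=\int\sum_x F(y,x)\,dm(y),\tag{1}$$

where the sums run over successors and predecessors respectively. The scattering matrix of a node is unitary, so

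$$\sum_y K(y,x)^*K(y,x)=I,\qquad \sum_x K(y,x)K(y,x)^*=I.\tag{2}$$

Result 1 uses only (1), (2) and the finiteness of the sums. It therefore also covers the ideally conducting gratings of [1, 3].

Write the state after t steps as μ_t = m(dx) ν_t(x,ds), and let K·s be the Stokes vector of Kψ/|Kψ|. By (1),

$$\int f\,d\nu_{t+1}(y)=\sum_x\int|K(y,x)\psi|^2\,f(K(y,x)\cdot s)\,\nu_t(x,ds).\tag{3}$$

The Boltzmann–Shannon entropy per photon is lower than its initial value by

$$D_t=\int \mathrm{KL}(\nu_t(x)\,\|\,\sigma)\,dm(x),\tag{4}$$

where KL denotes relative entropy.

### Action of one matrix on the uniform distribution

For a matrix W ≠ 0, define a number w and a vector p by WW\* = w(I + p·τ). Then 1 − |p|² = |det W|²/w². The map s ↦ W·s carries the measure |Wψ|²σ to wσ_p, where

$$\sigma_p(ds)=\frac{(1-|p|^2)^2}{(1-p\cdot s)^3}\,\sigma(ds)\quad(|p|<1),\qquad \sigma_p=\delta_p\quad(|p|=1).\tag{5}$$

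To check this, use the singular value decomposition to reduce to W = diag(√a, √b). The rank-one case is immediate, so let ab > 0. Under σ, the variable u = |ψ_S|² is uniform on [0,1]. The relative phase is uniform and independent of u, and W does not change it.

Put u′ = au/(au + b(1−u)) and N = bu′ + a(1−u′). The weight |Wψ|² equals ab/N, and du/du′ = ab/N². The density of u′ is therefore a²b²/N³. Substituting a = w(1+|p|) and b = w(1−|p|) gives (5).

The mean of σ_p is p, because ∫Wψψ\*W\* dσ = WW\*/2. It follows that σ_p is weakly continuous in p on the closed unit ball. We also have

$$-\ln(1-|p|^2)\le \mathrm{KL}(\sigma_p\|\sigma)\le-\ln(1-|p|^2)+\ln 8.\tag{6}$$

The lower bound is Jensen's inequality, ∫ln(1 − p·s) dσ_p ≤ ln(1 − |p|²). The upper bound holds because the density (5) is at most (1+|p|)³/(1−|p|²).

### Existence of the stationary state

**Result 1.** *For almost every ray y and every t, ν_t(y) is a probability measure with zero mean Stokes vector. As t → ∞ it converges weakly to a probability measure ν_∞(y), also with zero mean. The state μ_∞ = m(dy) ν_∞(y,ds) is stationary.*

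**Proof.** Suppose that ∫ψψ\* dν_t(x) = I/2 for almost all x. Then (3) and (2) give

$$\int\psi\psi^*\,d\nu_{t+1}(y)=\tfrac12\sum_x K(y,x)K(y,x)^*=I/2 .$$

The first assertion follows by induction.

A *history* of y is a sequence h = (x₀ = y, x₁, …, x_t) in which each x_k is a predecessor of x_{k−1}. Put W_h = K(x₀,x₁)⋯K(x_{t−1},x_t), and let w(h) and p(h) be its parameters. Iterating (3) and using (5) gives

$$\nu_t(y)=\sum_h w(h)\,\sigma_{p(h)}.\tag{7}$$

By (2), the sum of W_{h′}W_{h′}\* over all one-step extensions h′ of h equals W_hW_h\*. So the weights w define a probability on infinite histories, under which p is a bounded martingale. It converges almost surely to a limit p_∞. By the continuity of σ_p, the measures ν_t(y) converge to ν_∞(y) = E σ_{p_∞}.

For continuous f, the integrands in (3) are continuous in s, since the weight vanishes wherever K·s is undefined. The sum is finite. Passing to the limit proves stationarity. ∎

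We shall need one more identity. For every k ≤ t and every F ≥ 0,

$$\int\sum_h w(h)F(x_{k-1},x_k)\,dm(x_0)=\int\sum_y\tfrac12\,\mathrm{tr}(K^*K)\,F(y,x)\,dm(x),\tag{8}$$

where K = K(y,x). To obtain it, first sum over x_t, …, x_{k+1} using the second relation in (2). Then apply (1) k times, and sum over x₀, …, x_{k−2} using the first relation in (2).

## System based on a flat dielectric mirror

Let θ ∈ (0, π/2) be the angle of incidence and θ′ the angle of refraction. The Fresnel reflectances R_S, R_P and the transmittances T = 1 − R satisfy [15]

$$\frac{R_P}{R_S}=\frac{\cos^2(\theta+\theta')}{\cos^2(\theta-\theta')},\qquad \frac{T_P}{T_S}=\frac1{\cos^2(\theta-\theta')}.\tag{9}$$

Thus Δ = R_S − R_P is positive.

The installation of [1] has a black wall outside the mirror and a stochastizing surface inside it. We idealize this by giving both incoming rays the law σ. By (5), the outgoing ray then has the polarization-angle density

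$$G(\alpha)=\sin2\alpha\left[\frac{R_S^2R_P^2}{(R_P\cos^2\alpha+R_S\sin^2\alpha)^3}+\frac{T_S^2T_P^2}{(T_P\cos^2\alpha+T_S\sin^2\alpha)^3}\right].\tag{10}$$

At the Brewster angle, R_P = 0 and R_S = ((n²−1)/(n²+1))². The first term then becomes an atom of mass R_S/2 at α = 0. For germanium (n = 4) this atom holds 38.9% of the photons.

Let ν be the outgoing law, and let c_l = ∫P_l(s₁) dν be its Legendre moments.

**Result 2.** *At every angle, c₁ = 0 and c_l > 0 for all even l ≥ 2. At the Brewster angle, c_l > 0 for all l ≥ 2.*

*Consequently, let f(s) be a continuous detector response. Its mean on the Brewster beam equals its mean on σ, behind every lossless retarder, if and only if f is affine in s, that is, if and only if f obeys Malus's law.*

**Proof.** The law ν is a mixture of two measures (5), with opposite vectors along the s₁ axis. Their lengths are p₁ = Δ/(R_S+R_P) and p₂ = Δ/(T_S+T_P), and their weights are Δ/(2p₁) and Δ/(2p₂). Therefore

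$$c_l=\frac\Delta2\left[H_l(p_1)+(-1)^lH_l(p_2)\right],\qquad H_l(p)=\frac{(1-p^2)^2}{2p}\int_{-1}^1\frac{P_l(z)\,dz}{(1-pz)^3}.\tag{11}$$

By continuity H_l(1) = 1. Also H₁ ≡ 1, since σ_p has mean p. This gives c₁ = 0.

Put ζ = 1/p > 1. The Legendre function of the second kind is

$$Q_l(\zeta)=\frac12\int_{-1}^1\frac{P_l(z)\,dz}{\zeta-z}=2^{-l-1}\int_{-1}^1\frac{(1-z^2)^l\,dz}{(\zeta-z)^{l+1}}.$$

Differentiating the first form twice gives H_l = (ζ²−1)²Q_l″/2. The second form shows that Q_l′ < 0 and Q_l″ > 0, so H_l > 0. Differentiating Legendre's equation once gives

$$\frac{dH_l}{d\zeta}=\frac{(l-1)(l+2)}2\,(\zeta^2-1)\,Q_l'(\zeta).$$

For l ≥ 2, therefore, H_l is strictly increasing in p. At the Brewster angle p₁ = 1 > p₂. The stated signs now follow from (11).

Retarders produce all rotations of the sphere. Consider the mean of f as a function of the axis of the rotated law ν. By the Funk–Hecke formula, its spherical harmonic of degree l is c_l times that of f. This function is constant exactly when all harmonics of f of degree l ≥ 2 vanish. ∎

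## Closed system with dielectric mirrors of spherical shape

We now remove the black wall and the stochastizer, so that the system is strictly closed. Call the system *real* if no total internal reflection occurs on X.

The main example is any finite set of disjoint dielectric balls in a mirror cavity of arbitrary shape. A ray entering a ball meets its surface again at the angle θ′, so it is never totally reflected. The rays trapped inside a ball never couple to the others, and we omit them from X.

In a real system all Fresnel coefficients, mirror matrices and frame rotations are real. Define

$$B(x)=\sum_y|\det K(y,x)|,\qquad \gamma=-\int\ln B\,dm,\qquad \Gamma=-\int\sum_y\tfrac12\mathrm{tr}(K^*K)\ln|\det K|\,dm .$$

At a mirror, B = 1. At a Fresnel node,

$$B=\sqrt{R_SR_P}+\sqrt{T_ST_P},$$

which is less than 1 by the Cauchy–Schwarz inequality, since R_S ≠ R_P. So γ > 0 whenever Fresnel nodes are present. The constant Γ is finite, because its integrand has only logarithmic singularities.

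Take balls of index n and total area A_d, in an otherwise empty cavity of wall area A_w. The wall carries étendue πA_w, and each side of the dielectric surface carries πA_d. Hence

$$\gamma=-\frac{2A_d}{A_w+2A_d}\int_0^{\pi/2}\ln\!\left(\sqrt{R_SR_P}+\sqrt{T_ST_P}\right)\sin2\theta\,d\theta.\tag{12}$$

This depends neither on the shape of the cavity nor on the positions of the balls.

**Result 3 (main result).** *In every real system, for all t,*

$$\gamma t-\ln(1+\gamma t)\ \le\ D_t\ \le\ 2\Gamma t+\ln8.\tag{13}$$

*For almost every ray that reaches a dielectric after finitely many mirror reflections, the limit ν_∞ is concentrated on the equator s₃ = 0. It thus consists of linear polarizations only, and is singular with respect to the equiprobable law.*

**Proof.** We have s₃ = 2 det[Re ψ, Im ψ]. For a real matrix K this gives

$$(K\cdot s)_3=\frac{\det K}{|K\psi|^2}\,s_3.\tag{14}$$

*Lower bound.* Put L_t = −∫ln|s₃| dμ_t. Under σ the component s₃ is uniform on [−1,1], so L₀ = 1.

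For a photon at (x,ψ), write q_y = |K(y,x)ψ|². By (14) and the log-sum inequality, the mean increment of −ln|s₃| in one step is

$$\sum_y q_y\ln\frac{q_y}{|\det K(y,x)|}\ \ge\ -\ln B(x).$$

The right side does not depend on ψ. By Result 1, the ray has the law m at every step. Therefore L_{t+1} ≥ L_t + γ, and so L_t ≥ 1 + γt.

Now use the Gibbs inequality KL(ν‖σ) ≥ ∫F dν − ln∫e^F dσ with F = −β ln|s₃|, where 0 ≤ β < 1. Since ∫|s₃|^{−β}dσ = 1/(1−β),

$$D_t\ge\beta(1+\gamma t)+\ln(1-\beta).$$

The choice β = γt/(1+γt) gives the lower bound in (13).

*Upper bound.* Apply the convexity of KL to (7), and then use (6). Since w(h) ≤ 1,

$$-\ln(1-|p(h)|^2)=2\ln w(h)-2\ln|\det W_h|\le-2\sum_{k=1}^t\ln|\det K(x_{k-1},x_k)|.$$

By (8), each of the t terms on the right has mean 2Γ.

*The limit.* By (14), one step replaces the mean of |s₃| by the mean of B|s₃|. Stationarity of μ_∞ therefore gives

$$\int(1-B)\,|s_3|\,d\mu_\infty=0.$$

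So s₃ = 0 almost surely at Fresnel nodes.

Mirror reflections preserve |s₃|. Suppose μ_∞ gave positive mass to photons with s₃ ≠ 0 that are exactly k reflections away from a Fresnel node. After k steps it would give positive mass to s₃ ≠ 0 at Fresnel nodes. This contradicts stationarity. ∎

The quantity L_t grows at every step. Monotonicity of D_t itself is not asserted.

### Exact rate for concentric spheres

Let one ball of radius r lie at the centre of a spherical mirror of radius ρ > r.

**Result 4.** *For all t,*

$$\Lambda t-2\ln(2t+2)\le D_t\le\Lambda t+\ln8,\tag{15}$$

*where*

$$\Lambda=\frac{2r^2}{\rho^2+2r^2}\int_0^{\pi/2}(R_S-R_P)\,\ln\frac1{|\cos(\theta+\theta')|}\,\sin2\theta\,d\theta.\tag{16}$$

*On almost every ray that meets the ball, the limit consists of two atoms of mass 1/2, at pure S and pure P polarization.*

**Proof.** A trajectory stays in one plane through the centre, and it meets the ball at the same angles θ, θ′ every time. Hence all the matrices K are diagonal.

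Let ω_S(h) be the product of the factors R_S and T_S along a history h, and define ω_P(h) in the same way. Each is a probability on the histories of y, and

$$w=\frac{\omega_S+\omega_P}2,\qquad 1-|p|^2=\frac{\omega_S\,\omega_P}{w^2}.$$

Comparing the coefficients of the logarithms gives

$$-\sum_hw\ln(1-|p|^2)=\frac12\sum_h(\omega_S-\omega_P)\ln\frac{\omega_S}{\omega_P}-\mathrm{KL}(\omega_S\|w)-\mathrm{KL}(\omega_P\|w).\tag{17}$$

Each KL term lies in [0, ln 2], because ω_S and ω_P are at most 2w.

The logarithm of ω_S/ω_P is a sum over the t links of h. The derivation of (8) applies to each polarization separately. So, after integration over y, every link contributes the same amount to the first term on the right of (17):

$$\frac12\int_{\text{Fresnel}}(R_S-R_P)\ln\frac{R_ST_P}{R_PT_S}\,dm .$$

By (9), R_S T_P/(R_P T_S) = 1/cos²(θ+θ′). The Fresnel nodes have total measure 2r²/(ρ²+2r²). The contribution of one link therefore equals Λ, and the mean of (17) lies in [Λt − 2 ln 2, Λt].

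For fixed y, the vector p(h) depends only on the numbers of reflections and transmissions at the ball. The mixture (7) thus has at most (t+1)² distinct components.

For any mixture ν = Σw_jν_j of N components,

$$\sum_jw_j\mathrm{KL}(\nu_j\|\sigma)-\mathrm{KL}(\nu\|\sigma)=\sum_jw_j\mathrm{KL}(\nu_j\|\nu).$$

The right side lies in [0, ln N], since ν_j ≤ ν/w_j. Combining this with (6) proves (15).

Finally, σ_p has a density when |p| < 1. Result 3 therefore forces |p_∞| = 1. The vector p_∞ lies on the s₁ axis, and the zero mean in Result 1 makes the two masses equal. ∎

The integrand of (16) is singular precisely at θ + θ′ = π/2, which is the Brewster condition. This makes precise the special role of that angle in [1].

## Comparison with the reported experimental verification

Any measurement on a photon gives a specified outcome with probability ψ\*Aψ, for some positive matrix A. This is affine in s. By Result 1 its mean is tr A/2 on almost every ray, at every step and in the limit. In particular, **the *S*- and *P*-components have exactly equal brightness.** So claim 2 fails within the model that yields claim 1.

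Intensity correlations do not help. At a fixed frequency, the thermal state of the field is a function of the total photon number. It is therefore invariant under every lossless linear scattering.

There is no conflict with Result 3. The label ψ is the state conditioned on the photon's initial state and its whole path. The radiation carries no record of that path. Thus D_t describes the chosen decomposition of the density matrix I/2 into pure states, while the von Neumann entropy of polarization stays equal to ln 2.

### Explanation of the size of the predicted effect

By Result 2, a statistic that is not affine in s can show an apparent anisotropy. For example, average the *amplitudes* on the Brewster beam before squaring them. With R = R_S,

$$\langle\cos\alpha\rangle=\frac R2+\int_0^1\!\sqrt{(1-R)\,u\,(1-Ru)}\,du,\qquad \langle\sin\alpha\rangle=\int_0^1\!\sqrt{(1-u)(1-Ru)}\,du .$$

Both integrals are elementary. The apparent *S* share is ⟨cos α⟩²/(⟨cos α⟩² + ⟨sin α⟩²), whereas the true share is exactly 50%.

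| Material | ⟨cos α⟩ | ⟨sin α⟩ | Apparent share minus 50% | Deviation predicted in [1] |
|---|---|---|---|---|
| Ge, n = 4 | 0.6140 | 0.5464 | 5.8% | 5.6% |
| ZnSe, n = 2.41 | 0.6428 | 0.5944 | 3.9% | 4.0% |

This agreement is suggestive, but it does not prove that [1] used this statistic. For BaF₂ the same statistic gives 0.8%, which does not match the nearly zero effect quoted in [1] for a sphere of that material.

### Explanation concerning the temperature spread

The installation of [1] had a stated temperature spread of ±0.2 K. Let J be the coherency matrix of the radiance divided by n², and let b(Θ) be the Planck value per polarization at temperature Θ. For an absorbing element, Kirchhoff's law in matrix form [14] reads

$$J(y)=\sum_xKJ(x)K^*+\Big(I-\sum_xKK^*\Big)\,b(\Theta).$$

Suppose all temperatures lie in [Θ₋, Θ₊]. This relation then preserves the bounds b(Θ₋)I ≤ J ≤ b(Θ₊)I.

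Near 290 K and for wavelengths of 8–14 μm, d ln b/dΘ < 0.022 K⁻¹. So each polarized radiance is within 0.5% of its equilibrium value.

A signal of about 5% therefore requires either an instrumental error or a source outside the stated temperature interval, such as the imager itself. I cannot determine from the published data which of these occurred.

## Regularities of phase space in an arbitrary closed system

Total internal reflection makes the Jones matrices complex, and (14) no longer applies. A departure from equiprobability nevertheless survives, with a bound that does not depend on the rest of the system.

At a Fresnel node, let c_in be the mean of P₂(s₁) = (3s₁² − 1)/2 over the two incoming rays, taken in the frame of that node. Let c_out be the same mean over the two outgoing rays. Both vanish for the equiprobable law.

**Result 5.** *In the stationary state μ_∞ of any closed system, at almost every Fresnel node,*

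$$c_{\rm out}-c_{\rm in}\ge\tfrac23\,\Delta^2(1-c_{\rm in})^2,\qquad \max(|c_{\rm in}|,|c_{\rm out}|)\ge\frac{\Delta^2}{3+2\Delta^2}.\tag{18}$$

*In particular, the equiprobable state is not stationary in any system with a Fresnel interface.*

**Proof.** Write z = s₁ = 2u − 1. On either side of the interface, the photon is reflected with probability q = R_S u + R_P(1−u).

On reflection, z changes by 2u(1−u)Δ/q. On transmission, it changes by −2u(1−u)Δ/(1−q). The mean change is zero, so the mean increase of z² is

$$\frac{\Delta^2(1-z^2)^2}{4q(1-q)}\ \ge\ \Delta^2(1-z^2)^2 .$$

Average this over the two incoming rays, which have equal weights by Result 1, and apply Jensen's inequality. Since ⟨1 − z²⟩ = 2(1 − c_in)/3, we obtain the first inequality in (18).

Let ε ≤ 1 denote the maximum in (18). The first inequality gives

$$2\varepsilon\ge\tfrac23\Delta^2(1-\varepsilon)^2\ge\tfrac23\Delta^2(1-2\varepsilon),$$

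which rearranges to the second. Finally, if μ₀ were stationary it would equal μ_∞, and ε would vanish. ∎

For germanium at the Brewster angle, Δ = 225/289. The lower bound in (18) then exceeds 0.14, whatever else the cavity contains.

Result 1 also explains the two empirical regularities of [1].

First, cos²α = (1 + s₁)/2, so ⟨cos²α⟩ = 1/2. This holds for each ray separately, in every frame and at every step, and not only in a stationary average over phase space.

Second, the functions cos 2kα, k ≥ 0, form a complete orthogonal system on [0, π/2]. Normalization removes the term k = 0 from G(α) − sin 2α, and the identity above removes the term k = 1. Every square-integrable density arising in the model therefore has the form

$$G(\alpha)=\sin2\alpha+\sum_{k\ge2}a_k\cos2k\alpha .\tag{19}$$

This is the restricted series fitted in [1]. The absent harmonic cos 2α is the one that measures the difference between the *S* and *P* brightness.

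## Conclusions

The theoretical claim of [1] has been extended from numerical examples to a theorem for every closed ray system with a Fresnel interface. In systems without total internal reflection, the entropy of the distribution of pure states falls linearly and without bound. On the rays that meet a dielectric, the stationary distribution is singular with respect to the equiprobable one. For concentric spheres, both the rate and the limit are known exactly.

The observational claim of [1] does not hold. The mean Stokes vector remains zero, and only a detector violating Malus's law could register the anisotropy. These results therefore give no reason to revise the equiprobability of the physical states of the field, or the second law of thermodynamics.

Two questions remain open. One is the exact entropy rate in a general real cavity, for which (13) gives only bounds. The other is whether the limit is singular when total internal reflection is present.
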